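\documentclass[10pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A Classification of Three-Dimensional Integrable Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the integrable three-dimensional mappings generated by a symmetric
three-quadratic integral, polynomial or rational, with no ansatz for the second
integral. A polynomial integral gives exactly six families. Every
non-integrable mapping of this kind has positive algebraic entropy.
\end{abstract}

\section{Introduction}

This paper concerns the three-dimensional analogue of the symmetric QRT
mappings \cite{qrt}. A symmetric polynomial $I(x,y,z)$ which is quadratic in
each variable, or a quotient of two such polynomials, generates a birational
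mapping with $I$ as an integral \cite{casa,gm,tsuda}. Integrability requires a
second integral, and usually there is none. Iatrou \cite{iat} looked for it
among the polynomials of degree at most $2,4,2$ in $x,y,z$. He found two
orientation-reversing families and one orientation-preserving family of
volume-preserving integrable mappings, and derived measure-preserving ones from
them. Such a search cannot show that the remaining mappings are non-integrable.

Other integrable third-order mappings have been obtained from degree growth
\cite{hky}, from pairs of second-order equations \cite{mt}, by interchanging
parameters and integrals \cite{rq}, from involutions that keep two functions
fixed \cite{adler,kas,asw}, and from lattice equations (see \cite{dsw}). These
works treat particular families. The closest result on non-integrability that
we know is due to Reschke and Roytman \cite{rr}, who computed how lines parallel
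to the axes lower the entropy on a surface of degree $(2,2,2)$. They assume that
the surface is smooth, that the lines are disjoint, and that the Picard group
has a prescribed basis. On a symmetric surface such lines always meet, and the
surface may be singular or reducible.

Here we decide integrability for every symmetric $I$. We call a mapping
\emph{integrable} if it has two functionally independent rational integrals, of
any degree.\footnote{The definition in \cite{iat} also asks for involutivity.
This is automatic, since $I$ is a Casimir of the Poisson structure built there
from $I$ and the invariant measure.} Its \emph{algebraic entropy} is
$\lim n^{-1}\log\deg L^n$ \cite{bv}. We obtain four families beyond those of
\cite{iat}, with explicit integrals, and prove that there are no more. Individual
recurrences in our list may well be reachable by the methods cited above; the
main new point is that the list is complete. Integrals which are not symmetric
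are not treated, apart from the orientation-preserving case of \cite{iat}.

The paper is arranged as follows. Section 2 lists the volume-preserving
integrable mappings. Section 3 gives the classification for a rational $I$ and
constructs the second integrals. Section 4 proves that no other mapping has zero
entropy, and Section 5 deduces the list of Section 2. The Appendix shows that
the four additional families have no polynomial second integral, which disproves
the observation on the form of integrals made in \cite[Appendix]{iat}.

\section{Integrable Volume-Preserving Mappings}

We work over $\C$ and write
\begin{gather*}
 e_1=x+y+z,\qquad e_2=xy+yz+zx,\qquad e_3=xyz,\qquad s=y+z,\qquad u=yz,\\
 G_+=(x+y)(y+z)(z+x),\qquad G_\times=(xy-1)(yz-1)(zx-1).
\end{gather*}
A polynomial is \emph{three-quadratic} if its degree in each variable is at most
two. Let $I=F_0/F_1$, where $F_0,F_1$ are coprime symmetric three-quadratic
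polynomials, and assume that $I$ has degree two in $x$. The mapping generated by
$I$ is
\begin{equation}\label{L}
 L:\quad x'=y,\quad y'=z,\quad z'=w,
\end{equation}
where $w$ is the root other than $x$ of $I(w,y,z)=I(x,y,z)$.

In this section $I$ is a polynomial, $I=a(y,z)x^2+b(y,z)x+c(y,z)$. Then
\begin{equation}\label{LR}
 z'=-x-R(y,z),\qquad R=b/a ,
\end{equation}
and $\det dL=-1$. This is the nine-parameter family of \cite{iat}.

\begin{theorem}\label{thm1}
The mapping \eqref{LR} is integrable if and only if, after the same affine
change of $x$, $y$ and $z$, the function $R$ is one of
\begin{align*}
 R_1&=\frac{\beta s^2+\epsilon s+\xi}{\beta s+\gamma}, &
 R_2&=\frac{2\beta u+\epsilon s+\xi}{\alpha u+\beta s+\gamma},\\
 R_3&=\frac{\beta u-s(u-1)}{u(\alpha u-1)}, &
 R_4&=\frac{\alpha(u+\delta)+\beta s}{(y^2-\delta)(z^2-\delta)},\\
 R_5&=s+\alpha+\frac{\beta}{u}, &
 R_6&=\frac{\alpha(u-1)}{(y^2-1)(z^2-1)},
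\end{align*}
with arbitrary constants. In every other case it has positive algebraic entropy.
\end{theorem}

The families $R_1$ and $R_2$ are those of \cite{iat}. The other four have the
following pairs of integrals:
\begin{align*}
 I_3&=(\alpha-1)e_3^2+\beta e_3+G_\times,\\
 K_3&=\frac{(xy-1)(yz-1)}{y^2}
      \left[(\alpha-1)y^2(xz+1)+\beta y+(xy-1)(yz-1)\right],\\[1ex]
 I_4&=(x^2-\delta)(y^2-\delta)(z^2-\delta)+\alpha(e_3+\delta e_1)+\beta e_2,\\
 K_4&=xy+yz-xz-\frac{\alpha y+\beta}{y^2-\delta},\\[1ex]
 I_5&=e_1e_3+\alpha e_3+\beta e_1,\\
 K_5&=xy+yz-xz+y^2+\alpha y-\frac{\beta}{y},\\[1ex]
 I_6&=(x^2-1)(y^2-1)(z^2-1)+\alpha(e_3-e_1),\\
 K_6&=W^2,\qquad W=xyz+x-y+z+\frac{\alpha}{2}\,\frac{y^2+1}{y^2-1}.
\end{align*}
These are verified in Section 3, and Theorem \ref{thm1} is proved in Section 5.

The theorem also settles the orientation-preserving case. There one starts from
a three-quadratic polynomial with $J(x,y,z)=J(y,z,-x)$, and
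$L^+(x,y,z)=(y,z,w)$, where $w$ is the root other than $-x$ of
$J(y,z,w)=J(x,y,z)$. Put $I(x,y,z)=J(x,-y,z)$. Then $I(x,y,z)=I(-y,-z,-x)$, so
$I$ is even and cyclically invariant. A cyclically invariant three-quadratic
polynomial is a symmetric one plus a multiple of $(x-y)(y-z)(z-x)$, which is
odd. Hence $I$ is symmetric, and
\[
 L^+:\quad x'=y,\quad y'=z,\quad z'=x+R(-y,z).
\]
The reflection $y\mapsto-y$ conjugates $L^+$ to $-L$, and $L$ commutes with
$\nu=-\mathrm{id}$. So $L$ and $L^+$ have the same entropy. If $K$ is an
integral of $L$ or of $-L$ independent of $I$, then $K+K\circ\nu$ and
$K\cdot(K\circ\nu)$ are integrals of both, and one of them is independent of
$I$. Thus \emph{$L^+$ is integrable exactly when $R$ is as in Theorem
\ref{thm1}}. The orientation-preserving family of \cite{iat} comes from $R_2$.
From $R_3$ with $\beta=0$ and $R_4$ with $\alpha=0$ we get two more,
\[
 z'=x+\frac{(z-y)(yz+1)}{yz(\alpha yz+1)},\qquad
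 z'=x+\frac{\beta(z-y)}{(y^2-\delta)(z^2-\delta)} .
\]

\section{Integrable Measure-Preserving Mappings}

Now let $I=F_0/F_1$ be arbitrary. Let $k$ be an algebraic closure of $\C(t)$; as
an abstract field it is isomorphic to $\C$. The generic level surface of $I$ is
the surface $S\subset(\PP^1)^3$ over $k$ given by
\[
 F:=F_0-tF_1=a(y,z)x^2+b(y,z)x+c(y,z)=0 .
\]
On $S$ we have
\begin{equation}\label{vieta}
 F(X,y,z)=a(y,z)(X-x)(X-w).
\end{equation}
Differentiating $I(w,y,z)=I(x,y,z)$ and using \eqref{vieta} gives
$\partial w/\partial x=-F_1(w,y,z)/F_1(x,y,z)$. So $L$ preserves
$dx\wedge dy\wedge dz/F_1$ up to sign.

The polynomial $F$ is irreducible over $\C(t)$, so its factors over $k$ are
distinct and conjugate. Hence either $S$ is irreducible, or it has two
components of degree $(1,1,1)$. In both cases every component projects onto each
coordinate plane. Every component is also invariant under the cyclic shift,
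because the shift has order three. We write $f$ for the birational self-map of
$S$ induced by $L$. A \emph{M\"obius change} means the same M\"obius
transformation over $k$ applied to $x$, $y$ and $z$, followed by clearing
denominators and rescaling $F$.

\begin{theorem}\label{thm2}
The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is integrable.
\item[(ii)] $L$ has zero algebraic entropy.
\item[(iii)] After a M\"obius change, $F$ has one of the following forms, with
coefficients in $k$:
\begin{align*}
 &\mathrm{(A)} && F(x,y,-y)=P(x)\,Q(-y^2)\quad\text{with }\deg P,\deg Q\le2,\\
 &\mathrm{(B1)}&& F=(x^2-\delta)(y^2-\delta)(z^2-\delta)
                  +\alpha(e_3+\delta e_1)+\beta e_2+\gamma,\\
 &\mathrm{(B2)}&& F=e_1e_3+\alpha e_3+\beta e_1+\gamma,\\
 &\mathrm{(B3)}&& F=e_1^2+\alpha e_2+\beta e_1+\gamma,\\
 &\mathrm{(C)} && F=(x^2-1)(y^2-1)(z^2-1)+\alpha(e_3-e_1)+\gamma .
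\end{align*}
\end{enumerate}
\end{theorem}

We prove here that (iii) implies (i) and that (i) implies (ii).

\begin{proof}[Proof that (iii) implies (i)]
We first find a function $K$ on $S$ with $K\circ f=K$.

In case (A) we have $PQ\ne0$, since $y+z$ does not divide $F$. Putting $X=-y$
and $X=-z$ in \eqref{vieta} gives
\[
 P(z)Q(-y^2)=a\,(x+y)(w+y),\qquad P(y)Q(-z^2)=a\,(x+z)(w+z).
\]
The quotient of these two equations says that $K(y,z,w)=K(x,y,z)$ for
\begin{equation}\label{KA}
 K=\frac{P(y)\,(x+y)(y+z)}{Q(-y^2)\,(x+z)} .
\end{equation}

In cases (B1), (B2) and (B3) we have $b/a=(\rho(z)-\rho(y))/(z-y)$ with,
respectively,
\[
 \rho(y)=-\frac{\alpha y+\beta}{y^2-\delta},\qquad
 \rho(y)=y^2+\alpha y-\frac{\beta}{y},\qquad
 \rho(y)=(2+\alpha)y^2+\beta y .
\]
Take $K=xy+yz-xz+\rho(y)$. Since $x+w=-b/a$,
\[
 K(y,z,w)-K(x,y,z)=(z-y)(x+w)+\rho(z)-\rho(y)=0 .
\]

In case (C) take $K=W^2$, with $W$ as in Section 2. Then
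\[
 W(y,z,w)+W(x,y,z)=(yz+1)(x+w)+\frac{\alpha(y^2z^2-1)}{(y^2-1)(z^2-1)}=0 .
\]

Next, $K$ is not constant on any component of $S$. Suppose that $K$ (or $W$, in
case (C)) takes the value $\kappa$ on a component $\ell=0$. This gives a relation
\[
 g_0(y)+g_1(y)(x+z)+g_2(y)xz=0,\qquad g_2\neq0,
\]
on that component. Hence $\ell$ has degree one in each variable, and equals the
left side times a rational function of $y$. So $g_0:g_1:g_2$ is a ratio of
polynomials of degree at most one. In case (A) this is false, as $g_0/g_2=y^2$.
In the cases (B) it forces $\ell$ to be proportional to $xz-xy-yz$ plus a linear
function of $y$. In case (C) it forces $\alpha=0$ and $\ell$ proportional to
$xyz+x-y+z-\kappa$. Neither surface is invariant under the cyclic shift, which
is a contradiction.

Finally, the ring of rational functions on $S$ is
$\C(x,y,z)\otimes_{\C(t)}k$, where $t$ acts as $I$, and $f$ acts as $L\otimes1$.
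Write $K=\sum K^{(i)}\otimes c_i$ with $c_i\in k$ linearly independent over
$\C(t)$. Each $K^{(i)}$ is an integral of $L$. If all were algebraic over
$\C(I)$, then $K$ would be constant on each component. So some $K^{(i)}$ is
independent of $I$.
\end{proof}

This verifies $K_4$, $K_5$ and $K_6$. For $K_3$, note that $I_3(x,y,1/y)=P(x)$
with $P(x)=(\alpha-1)x^2+\beta x$. Putting $X=1/y$ and $X=1/z$ in \eqref{vieta}
gives the counterpart of \eqref{KA} for the involution $y\mapsto1/y$, namely
\[
 \frac{(I_3-P(y))(xy-1)(yz-1)}{y^2(xz-1)}=K_3 .
\]

\begin{proof}[Proof that (i) implies (ii)]
Two independent integrals give a dominant rational map
$\PP^3\dashrightarrow\PP^2$ which semi-conjugates $L$ to $g=\mathrm{id}$. By the
product formula of Dinh and Nguy\^en \cite{dn}, the dynamical degrees satisfy
$d_p(L)=\max_j d_j(g)\,d'_{p-j}$. Here $d'_0=1$ and $d'_1$ are the relative
dynamical degrees along the one-dimensional fibres. Taking $p=3$ gives
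$d'_1=d_3(L)=1$, and taking $p=1$ gives $d_1(L)=1$. The entropy is
$\log d_1(L)$.
\end{proof}

\noindent\textbf{Remark.} With $P=\sum P_iX^i$ and $Q=\sum Q_iX^i$, the general
polynomial of the form (A) is
\begin{align*}
 F={}&P_0(Q_0+Q_1e_2+Q_2e_2^2)+P_1(Q_0e_1+Q_1e_3+Q_2e_2e_3)\\
     &+P_2(Q_0e_1^2+Q_1e_1e_3+Q_2e_3^2)+\kappa G_+ .
\end{align*}
Letting $\kappa$ and either the $P_i$ or the $Q_i$ depend linearly on $t$ gives
integrable mappings with a rational $I$, as in the reparametrization and
replacement used in \cite{iat}. If $P$ has distinct roots, moving them to $0$
and $\infty$ turns the recurrence into $xw=$ a quotient of two functions linear
in $s$ and $u$. This is the form studied in \cite{hky}.

\section{Mappings with Zero Entropy}

In this section we assume that $L$ has zero entropy and prove (iii). The
iterates of $f$ are restrictions of those of $L$, so the first dynamical degree
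of $f^2$ on each component of $S$ is $1$. We shall count poles along curves, in
the spirit of Halburd's method for computing degrees \cite{hal}.

Regard $\PP^2$, with coordinates $(h:s:u)$, as the set of unordered pairs in
$\PP^1$:
\[
 \{y,z\}=(1:y+z:yz),\qquad \{y,\infty\}=(0:1:y),\qquad
 \{\infty,\infty\}=(0:0:1).
\]
The coefficients $a,b,c$ become quadratic forms in $h,s,u$. They have no common
factor, because each component of $S$ projects onto the $(y,z)$-plane and so
involves $x$, $y$ and $z$. Let $Z\subset\PP^2$ be the finite scheme $a=b=c=0$.
Its points correspond to the lines in $S$ parallel to the $x$-axis, and it
transforms covariantly under M\"obius changes.

Put $x_n=x\circ f^n$. Then $(x_0,x_1,x_2)=(x,y,z)$, and $x_{n-1},x_{n+2}$ are the
two roots of $F(X,x_n,x_{n+1})$. Let $U\subset S$ be a dense open set on which
$x_{-2},\dots,x_4$ are regular and $a(x_n,x_{n+1})\ne0$ for $-1\le n\le2$.
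Consider a smooth projective curve $\Gamma$, possibly disconnected, with a map to
$S$ which sends each component onto a curve meeting $U$. Call $\Gamma$
\emph{balanced} if $x_{-2},\dots,x_4$ all have the same degree $d$ on it, where
the degree is the number of poles counted with multiplicity. Clearly $d>0$.

\begin{lemma}\label{lem1}
The images of the balanced curves are Zariski dense in $S$.
\end{lemma}

\begin{proof}
We use the theorem of Diller and Favre \cite[Theorem 0.2]{df}: a birational
self-map of a complex projective surface with first dynamical degree $1$ either
preserves a rational or elliptic fibration, or has an iterate which on some
birational model is an automorphism isotopic to the identity. Apply this to
$f^2$ on a component of $S$. Let $C$ be a general fibre in the first case, and a
general hyperplane section of the model in the second. In both cases there is
$N>0$ such that $x_{n+N}$ and $x_n$ have the same degree on $C$ for
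$-2\le n\le3$. The disjoint union of the normalizations of
$C,f(C),\dots,f^{N-1}(C)$ is then balanced.
\end{proof}

Write $D_\xi$ for the divisor of poles of a function $\xi$ on $\Gamma$.

\begin{lemma}\label{lem2}
The scheme $Z$ is not empty. Suppose that $Z$ is the scheme $h=\Phi=0$, where
$\Phi(h,s,u)$ is a form of degree $m$. Then on every balanced curve, for
$(\xi,\eta)=(x_n,x_{n+1})$ with $-1\le n\le2$,
\begin{equation}\label{key}
 D_{\Phi(1,\,\xi+\eta,\,\xi\eta)}\le(m-1)(D_\xi+D_\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=(1:\xi+\eta:\xi\eta):\Gamma\to\PP^2$. At each point of $\Gamma$, the
largest pole order among $1,\xi+\eta,\xi\eta$ is the sum of the pole orders of
$\xi$ and $\eta$. So $\varphi$ pulls the line $h=0$ back to $D=D_\xi+D_\eta$,
which has degree $2d$, and it pulls conics back to divisors of degree $4d$. By
the same argument the map
\[
 (a:b:c)\circ\varphi=(1:-x_{n-1}-x_{n+2}:x_{n-1}x_{n+2})
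\]
has degree $2d$. Therefore the common part $\varphi^*Z$ of the pull-backs of
$a,b,c$ has degree $4d-2d=2d$. In particular $Z\neq\emptyset$.

If $Z$ is the scheme $h=\Phi=0$, then $\varphi^*Z\le D$. The degrees agree, so
$\varphi^*Z=D$. Hence the pull-back of $\Phi$ vanishes on $D$, which is
\eqref{key}.
\end{proof}

\begin{lemma}\label{lem3}
Let $p\in k$. The functions $(x-p)(y-p)$ and $(y-p)(z-p)$ cannot both be locally
constant on every balanced curve. The same holds for $x+y$ and $y+z$.
\end{lemma}

\begin{proof}
We may take $p=0$. If $xy$ and $yz$ are locally constant on every balanced curve,
then these curves are tangent to $x\partial_x-y\partial_y+z\partial_z$ wherever
$xyz\ne0$. By Lemma \ref{lem1}, $xF_x-yF_y+zF_z=0$ on $S$. By symmetry also
$xF_x+yF_y-zF_z=0$, so $xF_x=0$ on $S$. This is false, since $F$ has distinct
non-zero roots in $x$ for general $y,z$. For $x+y$ and $y+z$ use
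$\partial_x-\partial_y+\partial_z$ in the same way.
\end{proof}

\begin{proof}[Proof that (ii) implies (iii)]
Suppose first that $Z$ is a single reduced point. After a M\"obius change it is
$\{0,\infty\}$ or $\{\infty,\infty\}$, and Lemma \ref{lem2} applies with
$\Phi=u$ or $\Phi=s$. Then either $xy$ and $yz$, or $x+y$ and $y+z$, have no poles
on any balanced curve. This contradicts Lemma \ref{lem3}.

So $Z$ contains a subscheme of length two. Call a line of $\PP^2$ \emph{special}
if it contains such a subscheme; equivalently, the restrictions of $a,b,c$ to it
are proportional. A line $g_0h+g_1s+g_2u=0$ is of one of two kinds. If
$g_0g_2=g_1^2$, it is the set $\Lambda_q$ of pairs containing some $q\in\PP^1$.
Otherwise it is the set of pairs $\{y,\iota(y)\}$ for a M\"obius involution
$\iota$. Every such involution is conjugate to $y\mapsto-y$. Hence a special line
of the second kind is exactly what is needed for (A). We assume from now on that
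there is none. In particular, \emph{any two pairs in $Z$ have an element in
common}.

Choose a special line $\Lambda_q$, through two distinct points of $Z$ if there
are two. Move $q$ to $\infty$, so that the line is $h=0$. The coefficient of
$z^2$ in $F$ is $a(x,y)$. As the line is special, $a(x,y)$ is a product of a
function of $x$ and a function of $y$. By symmetry $a=\pi(y)\pi(z)$ with
$\deg\pi\le2$. An affine change and a rescaling make $\pi(x)$ one of $x^2-1$,
$x$, $x^2$, $1$. In the last two cases $\pi$ has a double root in $\PP^1$, so
$Z$ has only one point by our choice of line. Now
\[
 F=N+\alpha_0+\alpha_1e_1+\alpha_2e_2+\alpha_3e_3,
\]
where $N$ is $(x^2-1)(y^2-1)(z^2-1)$, $e_1e_3$, $e_3^2$ or $e_1^2$ respectively,
because $F-N$ is symmetric and has no $x^2$ term. Put
\[
 \lambda=\alpha_1h+\alpha_2s+\alpha_3u,\qquad
 \mu=\alpha_0h+\alpha_1s+\alpha_2u .
\]
Below, ``finite'' means without a pole at the point of $\Gamma$ considered.

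\medskip\noindent\emph{Case 1: $\pi=x^2-1$.} If $\alpha_1=\alpha_3$ we have (B1),
so assume $\alpha_1\ne\alpha_3$. Here $a=(u+h)^2-s^2$, $b=h\lambda$ and
$c=h\mu-a$.

We claim that $a,\lambda,\mu$ have no common zero. A zero of $a$ is a pair
$\{p,r\}$ with $p=\pm1$. If $r=\infty$, then $\mu-p\lambda=\alpha_1-\alpha_3\ne0$
there. If $r=-p$, then $\lambda=\alpha_1-\alpha_3\neq0$ there. For any other $r$
the pair is disjoint from $\{-p,\infty\}\in Z$, so it is not in $Z$. This proves
the claim, and shows that $Z$ is the scheme $h=a=0$.

Apply \eqref{key} with $\Phi=a$, so that
$\Phi(1,\xi+\eta,\xi\eta)=(\xi^2-1)(\eta^2-1)$. At a pole of $y$ it shows that
$y(x^2-1)$ and $y(z^2-1)$ are finite. So $x$ and $z$ take values in $\{1,-1\}$
there, and $N$ is finite. The equation $F=0$ then forces
$\alpha_1+\alpha_2(x+z)+\alpha_3xz$ to vanish at that point. As
$\alpha_1\ne\alpha_3$, the functions $x$ and $z$ take the same value $p$, and
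\begin{equation}\label{pcond}
 \alpha_1+2p\alpha_2+\alpha_3=0 .
\end{equation}
If \eqref{pcond} holds for both $p=1$ and $p=-1$, then $\alpha_2=0$ and
$\alpha_1=-\alpha_3$, which is (C).

Otherwise it holds for just one $p$. The argument above applies to the triples
$(x_{n-1},x_n,x_{n+1})$ with $n=0,1,2$. It shows that $x_n(x_{n\pm1}-p)$ is
finite at every pole of $x_n$. Hence $(x-p)(y-p)$ and $(y-p)(z-p)$ have no poles
on any balanced curve, contrary to Lemma \ref{lem3}.

\medskip\noindent\emph{Case 2: $\pi=x$.} If $\alpha_2=0$ we have (B2), so assume
$\alpha_2\neq0$. Here $a=hu$, $b=su+h\lambda$ and $c=h\mu$. If $\alpha_1=0$, the
line $u+\alpha_2h=0$ is special and of the second kind. So $\alpha_1\ne0$.

Every pair in $Z$ shares an element with $\{\infty,\infty\}\in Z$, so the points
of $Z$ are $(0:1:0)$ and $(0:0:1)$. The form $\mu$ vanishes at neither, and so
$Z$ is the scheme $h=su=0$. Consider a pole of $y$, of order $r$. By
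\eqref{key}, for each of $\xi=x$ and $\xi=z$ either $\xi y$ or $\xi+y$ is finite.
\begin{itemize}
\item If $xy$ and $yz$ are finite, so are $e_2$, $e_3$ and $e_1e_3$, while
$\alpha_1e_1$ has a pole of order $r$.
\item If $xy$ and $y+z$ are finite (or $yz$ and $x+y$), then $e_1$ is finite and
$e_3$ has a pole of order at most $r$, while $\alpha_2e_2$ has a pole of order
$2r$.
\item If $x+y$ and $y+z$ are finite, then $e_1e_3$ has a pole of order $4r$ and
the other terms have poles of order at most $3r$.
\end{itemize}
Each possibility contradicts $F=0$.

\medskip\noindent\emph{Case 3: $\pi=x^2$.} If $\alpha_1=0$ we have (B1) with
$\delta=0$, so assume $\alpha_1\ne0$. Here $a=u^2$, $b=h\lambda$ and $c=h\mu$.
The only point of $Z$ is $(0:1:0)$, where $\mu\neq0$, so $Z$ is the scheme
$h=u^2=0$. At a pole of $y$ of order $r$, \eqref{key} shows that $x^2y$ and
$z^2y$ are finite. Then $e_3$ is finite and $e_2$ has a pole of order at most
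$r/2$, while $\alpha_1e_1$ has a pole of order $r$. This contradicts $F=0$.

\medskip\noindent\emph{Case 4: $\pi=1$.} If $\alpha_3=0$ we have (B3), so assume
$\alpha_3\neq0$. Here $a=h^2$, $b=h(2s+\lambda)$ and $c=s^2+h\mu$. The only point
of $Z$ is $(0:0:1)$, where $2s+\lambda\ne0$, so $Z$ is the scheme $h=s^2=0$. At a
pole of $y$ of order $r$, \eqref{key} shows that $x$ and $z$ also have poles of
order exactly $r$. Then $\alpha_3e_3$ has a pole of order $3r$ and the other
terms have poles of order at most $2r$. This contradicts $F=0$.
\end{proof}

\noindent\textbf{Remark.} The proof gives a finite test for integrability.
Intersect the three conics $a,b,c$. If there is no special line, $L$ is not
integrable, and if there is one of the second kind, $L$ is integrable. In the
remaining situation normalize $\pi$ as above and read off the answer from
$\alpha_1,\alpha_2,\alpha_3$. The form (C) cannot be omitted: when
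$\alpha\neq0$ and $\gamma\ne\pm2\alpha$, its scheme $Z$ consists of the two
reduced points $\{\pm1,\infty\}$, and $\alpha_1\neq\alpha_3$.

\section{Completeness of the Volume-Preserving List}

We now prove Theorem \ref{thm1}. The statement on entropy is contained in Theorem
\ref{thm2}. Take $F=I-t$, so that $a$ and $b$ are defined over $\C$ and
$c=c_0-th^2$ with $c_0$ defined over $\C$. With $P(X)=\alpha X^2+\beta X$, the
following integrals will occur, up to additive and multiplicative constants.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|l|l}
 \text{row} & I & R\\ \hline
 1 & P(e_1)+\kappa G_+ &
   \dfrac{\kappa s^2+2\alpha s+\beta}{\kappa s+\alpha}\\
 2 & P(e_2)+\kappa G_+ &
   \dfrac{2\alpha u+\kappa s+\beta}{\alpha s+\kappa}\\
 3 & P(e_1-e_3)+\kappa G_\times &
   -\dfrac{(2\alpha+\kappa)s+\beta}{(\alpha+\kappa)u-\alpha}\\
 4 & P(e_3)+\kappa e_1e_3 & \dfrac{\kappa s+\beta}{\alpha u+\kappa}\\
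 5 & e_1^2+\alpha e_2+\beta e_1 & (2+\alpha)s+\beta\\
 6 & P(e_3)+\kappa G_\times &
   \dfrac{\beta u-\kappa s(u-1)}{u((\alpha+\kappa)u-\kappa)}
\end{array}
\]
Row 1 belongs to $R_1$, and rows 2 to 5 belong to $R_2$. Row 6 is $R_3$ if
$\kappa\ne0$, and belongs to $R_2$ if $\kappa=0$.

We need one preliminary observation. A line of the second kind defined over $\C$
becomes $s=0$ or $u=1$ after an affine change over $\C$. A symmetric
three-quadratic polynomial is determined by its restriction to $s=0$ up to a
multiple of $G_+$, and by its restriction to $u=1$ up to a multiple of
$G_\times$. Moreover
\begin{equation}\label{restr}
 (e_1,e_2)=(x,u)\ \text{ on } s=0,\qquad (e_3,e_1-e_3)=(x,s)\ \text{ on } u=1 .
\end{equation}
So if the restriction of $I$ to the line does not depend on $x$, then $I$ is in
row 2 or row 3. If it depends only on $x$, then $I$ is in row 1 or row 6.

Assume that $L$ is integrable. There are three possibilities.

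\emph{(a) $Z$ has a point with $h\ne0$.} At this point $a=b=0$ and
$c_0/h^2=t$. As $t$ is transcendental, the point lies on a common irreducible
component of $a=0$ and $b=0$, defined over $\C$, along which $c_0/h^2$ is not
constant. If the component is a conic, then $R$ is constant and belongs to $R_2$.
It cannot be a line $\Lambda_q$, since $I(x,y,q)$ would then be independent of
$x$, and so constant by symmetry. If it is a line of the second kind, then $I$
restricted to it does not depend on $x$, and we obtain row 2 or row 3.

In the other two cases all points of $Z$ lie on $h=0$. These points and the
tangent spaces of $Z$ at them are defined over $\C$, because $th^2$ vanishes
there to second order.

\emph{(b) There is a special line of the second kind.} It meets $h=0$ in one
point, so it meets $Z$ in a double point there. Either it is the tangent space of
$Z$ at that point, or all lines through the point are special. Thus we can choose
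it over $\C$. On it $a$, $b$ and $c_0$ are multiples of $h^2$. So the restriction
of $I$ depends only on $x$, and we obtain row 1 or row 6.

\emph{(c) There is no such line.} Take the special line $\Lambda_q$ chosen in
Section 4. If $q=\infty$, then $\pi$ can be normalized by an affine change over
$\C$, and Cases 1 to 4 show that $I$ is $I_4$, $I_5$, $I_6$ or the integral in
row 5. If $q\ne\infty$, then $Z\cap\Lambda_q$ is the double point
$\{q,\infty\}$. Hence $q\in\C$, and we may take $q=0$. The change $x\mapsto1/x$
leads to Case 3, so it sends $F$ into the span of $e_3^2,e_3,e_2,1$. Therefore
$F$ lies in the span of $1,e_3,e_1e_3,e_3^2$, which is row 4.

This proves that the list is complete.

Conversely, $I-t$ is of the form (A) in rows 1, 2, 3 and 6, by \eqref{restr}. It
is of the form (B1) in row 4, after $x\mapsto1/x$, and of the form (B3) in row 5.
The integrals $I_4,I_5,I_6$ give (B1), (B2), (C). All these mappings are
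integrable by Theorem \ref{thm2}. It remains to see that every $R_1$ and $R_2$
occurs in the table. The change $x\mapsto px+m$ replaces $R$ by
$(R(py+m,pz+m)+2m)/p$, and we use it as follows, with the parameters of Theorem
\ref{thm1}.
\begin{itemize}
\item In $R_1$ with $\beta\ne0$, a translation adds $2m\beta$ to
$\epsilon-2\gamma$. Making $\epsilon=2\gamma$ gives row 1.
\item In $R_2$ with $\alpha=0$ and $\beta\neq0$, a translation adds $2m\beta$ to
$\epsilon-\gamma$. Making $\epsilon=\gamma$ gives row 2.
\item In $R_2$ with $\alpha\ne0$, take $\alpha=1$. A translation makes $\beta=0$,
and a scaling makes $\gamma-\epsilon$ equal to $1$ or $0$. This gives row 3 or
row 4.
\item In all other cases $R$ is linear in $s$, which is row 5. \qed
\end{itemize}

\section*{Appendix}

The ansatz of \cite{iat} rests on an observation made in the Appendix of that
paper. In three dimensions it says that a volume-preserving integrable mapping
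with a three-quadratic integral has a second polynomial integral, of degree at
most four in each variable. This fails even if the bound on the degree is
dropped.

\begin{theorem}\label{thm3}
Let $R$ be one of $R_3,\dots,R_6$, and suppose that it is not also of the form
$R_2$. Then every polynomial integral of \eqref{LR} is functionally dependent on
the corresponding integral $I=I_3,\dots,I_6$.
\end{theorem}

\begin{proof}
Let $J$ be a polynomial integral of degree $n$ in $x$, with leading coefficient
$j(y,z)$. We show that
\begin{equation}\label{lead}
 j^2=\text{const}\cdot a^n .
\end{equation}

The identity $J(x,y,z)=J(y,z,-x-R)$ shows that $J(y,z,w)$ has degree $n$ in $w$,
with leading coefficient $(-1)^nj(y,z)$. Hence $j$ has degree at most $n$ in each
of $y$ and $z$.

Let $a_0$ be the denominator of $R$ in lowest terms, and let $v$ be the valuation
of a prime factor of $a_0$, extended to an algebraic closure of $\C(y,z)$. If
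$\xi_1,\dots,\xi_n$ are the roots of $J(\cdot,y,z)$, then the roots of
$J(y,z,\cdot)$ are the $-\xi_i-R$. By Gauss's lemma,
\[
 v(j)\ge\sum_i\max(0,-v(\xi_i)),\qquad v(j)\ge\sum_i\max(0,-v(\xi_i+R)).
\]
For each $i$, one of $\xi_i$ and $\xi_i+R$ has valuation at most $v(R)=-v(a_0)$.
Adding the two inequalities shows that $a_0^n$ divides $j^2$.

The polynomials $a$ and $b$ have a common factor only when $(\alpha,\beta)=(1,0)$
in $R_3$, $\beta^2=\delta\alpha^2$ in $R_4$, $\beta=0$ in $R_5$, or $\alpha=0$ in
$R_6$. All of these belong to $R_2$, except for $R_4$ with
$\beta^2=\delta\alpha^2\ne0$. So there are three cases.

\emph{(a) $a_0=a$ has degree two in $y$ and in $z$.} Then \eqref{lead} follows by
comparing degrees.

\emph{(b) $R=R_5$, or $R=R_3$ with $\alpha=0$.} Then $a_0=\pm a=yz$, and $R$ is
$y+z$ plus homogeneous terms of lower degree. Let $M$ be the total degree of $J$.
The part of $J$ of degree $M$ is invariant under $(x,y,z)\mapsto(y,z,-x-y-z)$.
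The plane curve that it defines has multiplicity at least $M-n$ at $(1:0:0)$, and
hence at each point of the orbit
\[
 (1:0:0),\quad(0:0:1),\quad(0:1:-1),\quad(1:-1:0).
\]
No three of these points are collinear. Intersecting with a general conic through
them gives $4(M-n)\le2M$, that is, $M\le2n$. So $j$ has total degree at most $n$.
As $(yz)^n$ divides $j^2$, we obtain \eqref{lead}.

\emph{(c) $R=R_4$ with $\beta^2=\delta\alpha^2\neq0$.} Put $r=\beta/\alpha$. Then
$r^2=\delta\ne0$ and $R=\alpha/((y-r)(z-r))$. As $x\to\infty$ with $y,z$ generic,
\[
 L^3(x,y,z)=\bigl(-x+O(1),\,-y+O(1/x),\,-z+O(1/x)\bigr).
\]
Hence $j(-y,-z)=(-1)^nj(y,z)$. So $j^2$ is divisible by $((y+r)(z+r))^n$ as well
as by $((y-r)(z-r))^n$, and \eqref{lead} follows by comparing degrees.

By \eqref{lead}, the leading coefficient of a polynomial integral is determined
up to a constant factor by its degree in $x$. So the polynomial integrals of
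degree at most $n$ in $x$ form a vector space of dimension at most $n+1$. If some
$J$ were independent of $I$, the products $I^pJ^q$ would make this dimension grow
quadratically in $n$.
\end{proof}

Theorems \ref{thm1} and \ref{thm3} together show that the orientation-reversing
list of \cite{iat} is complete for polynomial second integrals of any degree, and
that passing to rational second integrals adds exactly the families
$R_3,\dots,R_6$.

\end{document}
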